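\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\val}[1]{[\![{#1}]\!]}
\newcommand{\descr}[1]{(\![{#1}]\!)}
\newcommand{\dia}[1]{\langle{#1}\rangle}
\newcommand{\comp}{\mathbin{;}}

\begin{document}
\title{Rough concepts by rows and columns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conradie et al.\ embedded approximation spaces into enriched formal contexts, and characterized the resulting conceptual approximation spaces and their variants through twelve modal correspondences. We give a short proof of these results which uses only the order of the concept lattice. Once the rows and columns of the relations are read as concepts, all twelve correspondences express the fact that a join lies below a meet exactly when each term of the join lies below each term of the meet.
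\end{abstract}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Rough Set Theory \cite{Pawlak} approximates sets, and Formal Concept Analysis \cite{GW} organizes data into lattices of concepts. In \cite{RC}, Conradie, Frittella, Manoorkar, Nazari, Palmigiano, Tzimoulis and Wijnberg bring the two theories together by means of {\em conceptual approximation spaces}. Their main theorem \cite[Proposition 4.3]{RC} states that twelve relational conditions, from which these spaces and their variants are defined, correspond to twelve modal axioms. It is accompanied by an embedding of Pawlak's approximation spaces into the new structures which preserves complex algebras \cite[Propositions 3.7 and 4.2]{RC}.

The proof in \cite{RC} consists of twelve runs of the correspondence algorithm ALBA \cite{CP}. Each run introduces variables for generators of the concept lattice, applies adjunction where needed, and eliminates the proposition variable by Ackermann's lemma. The output is then translated into relational terms with the help of a lemma which removes Galois closures. The theorem was extended to all Sahlqvist modal reduction principles in \cite{MRP}, again by translating ALBA outputs. Another approach to non-distributive correspondence, due to Hartonas \cite{Hartonas}, passes through a sorted modal logic and its second-order translation.

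Here we prove the theorem, for arbitrary enriched formal contexts, without generators, adjoints or translations. The only hypothesis on the relations of such a context is that each row is the intension of a concept $R_a$, and each column is the extension of a concept $R^x$. In terms of these concepts, the definitions of the modal operators read
\[
\dia{T}[R]c=\bigvee\{T_a\mid R_a\leq c\}
\qquad\text{and}\qquad
[U]\dia{S}c=\bigwedge\{U^x\mid c\leq S^x\}.
\]
Hence the first concept is below the second for every $c$ iff $R_a\leq S^x$ always implies $T_a\leq U^x$. By the definition of composition, this is the inclusion $R\comp S\subseteq T\comp U$. All twelve correspondences are instances of this equivalence.

\paragraph{Earlier work used.}
The compatible relations of \cite{RC} are the {\em bonds} of Ganter and Wille \cite{GW} from a context to itself, and composing bonds by comparing a row with a column is their idea. The description of a bond by its rows and columns also underlies Mori's Chu correspondences \cite{Mori}. Lemma \ref{lem:comp} below is a known part of this theory (see also \cite{Tull}, \cite[Lemma 2.5]{Moshier} and \cite[Section 4]{Tsinadze}), and we include its proof. The inequality $\dia{T}[R]c\leq[U]\dia{S}c$ is the Lemmon--Scott scheme \cite{LS}, in the multimodal form studied on Kripke frames by Catach \cite{Catach}. On polarities, this scheme falls within the scope of \cite{MRP}. Choosing $c=R_a$ is the simplest case of the minimal valuation idea \cite{Sahlqvist}. Thus our contribution is the direct proof, and we claim no new correspondence.

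\paragraph{Structure of the paper.}
Section \ref{sec:prelim} recalls the definitions. Section \ref{sec:rows} rewrites them in terms of rows and columns, and applies this to Kripke frames. Section \ref{sec:main} contains the embedding of approximation spaces (Proposition \ref{prop:as}) and the main theorem (Theorem \ref{thm:main}). Section \ref{sec:concl} compares the argument with the earlier ones.

\section{Preliminaries}
\label{sec:prelim}

We follow the definitions of \cite{RC}. We write $(\cdot)^c$ for complement and $(\cdot)^{-1}$ for converse. For any binary relation $R$, we put
\[
R^{(0)}[Y]:=\{u\mid uRv\text{ for all }v\in Y\},\qquad
R^{(1)}[B]:=\{v\mid uRv\text{ for all }u\in B\},
\]
omitting the braces around singletons. The sets $R^{(1)}[u]$ are the {\em rows} of $R$, and the sets $R^{(0)}[v]$ are its {\em columns}.

\subsection{Polarities and their concepts}

A {\em formal context}, or {\em polarity}, is a triple $\mathbb{P}=(A,X,I)$ with $I\subseteq A\times X$. Throughout, $a$ ranges over $A$ and $x$ over $X$. Let $B^\uparrow:=I^{(1)}[B]$ and $Y^\downarrow:=I^{(0)}[Y]$. A {\em concept} is a pair $c=(\val{c},\descr{c})$, consisting of an {\em extension} $\val{c}\subseteq A$ and an {\em intension} $\descr{c}\subseteq X$, such that $\val{c}^\uparrow=\descr{c}$ and $\descr{c}^\downarrow=\val{c}$. Extensions and intensions are called {\em Galois-stable} sets; they are exactly the sets of the form $Y^\downarrow$ and $B^\uparrow$, respectively. Under the order
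\[
c\leq d\quad\text{iff}\quad\val{c}\subseteq\val{d}\quad\text{iff}\quad\descr{d}\subseteq\descr{c},
\]
the concepts form a complete lattice $\mathbb{P}^+$, in which meets are computed by intersecting extensions and joins by intersecting intensions. These elementary facts \cite[Chapter 1]{GW} are all that we take from the literature.

\subsection{Compatible relations and their modal operators}
\label{ssec:efc}

A relation contained in $A\times X$ or in $X\times A$ is {\em $I$-compatible} if all its rows and columns are Galois-stable. The {\em composition} of $R,S\subseteq A\times X$, and that of $P,Q\subseteq X\times A$, are defined by
\[
a(R\comp S)x\ \text{ iff }\ a\in R^{(0)}[(S^{(0)}[x])^\uparrow],\qquad
x(P\comp Q)a\ \text{ iff }\ x\in P^{(0)}[(Q^{(0)}[a])^\downarrow].
\]

An {\em enriched formal context} $\mathbb{F}=(\mathbb{P},R_\Box,R_\Diamond)$ consists of a polarity and $I$-compatible relations $R_\Box\subseteq A\times X$ and $R_\Diamond\subseteq X\times A$. We let $R_\blacksquare:=R_\Diamond^{-1}$ and $R_\blacklozenge:=R_\Box^{-1}$. The {\em complex algebra} $\mathbb{F}^+$ is $\mathbb{P}^+$ with the operations $\Box$ and $\Diamond$ given by
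\[
\val{\Box c}:=R_\Box^{(0)}[\descr{c}],\qquad \descr{\Diamond c}:=R_\Diamond^{(0)}[\val{c}].
\]
Modal formulas are evaluated in $\mathbb{F}^+$, and proposition variables may take any concept as their value. Thus a sequent $s(p)\vdash t(p)$ is {\em valid} on $\mathbb{F}$ iff $s(c)\leq t(c)$ for every $c\in\mathbb{P}^+$. This is equivalent to the validity of all instances of the scheme $s(\varphi)\vdash t(\varphi)$.

\section{Compatible relations as families of concepts}
\label{sec:rows}

In this section, the modal operators and the composition of relations are expressed through the order of $\mathbb{P}^+$.

\subsection{Rows and columns}

\begin{definition}
Let $R\subseteq A\times X$ be $I$-compatible. We write $R_a$ for the concept with intension $R^{(1)}[a]$, and $R^x$ for the concept with extension $R^{(0)}[x]$. For $c\in\mathbb{P}^+$, let\footnote{In \cite{RC}, our $\dia{R}$ is written $\dia{R^{-1}}$.}
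\begin{equation}\label{eq:ops}
[R]c:=\bigwedge_{x\in\descr{c}}R^x,\qquad\qquad
\dia{R}c:=\bigvee_{a\in\val{c}}R_a.
\end{equation}
\end{definition}

Intersecting columns and rows, we find $\val{[R]c}=R^{(0)}[\descr{c}]$ and $\descr{\dia{R}c}=R^{(1)}[\val{c}]$. Hence $\Box=[R_\Box]$ and $\Diamond=\dia{R_\blacksquare}$. The relation $I$ is itself $I$-compatible, and $[I]$ and $\dia{I}$ are the identity map.

Now $a\in R^{(0)}[\descr{c}]$ means that $\descr{c}\subseteq\descr{R_a}$, and $x\in R^{(1)}[\val{c}]$ means that $\val{c}\subseteq\val{R^x}$. That is,
\begin{equation}\label{eq:mem}
a\in\val{[R]c}\ \text{ iff }\ R_a\leq c,\qquad\qquad
x\in\descr{\dia{R}c}\ \text{ iff }\ c\leq R^x.
\end{equation}

\subsection{Composition as comparison}

Let $R,S\subseteq A\times X$ be $I$-compatible. By the definitions in Section \ref{ssec:efc}, $a(R\comp S)x$ means that $\descr{S^x}\subseteq\descr{R_a}$, and $x(S^{-1}\comp R^{-1})a$ means that $\val{R_a}\subseteq\val{S^x}$. That is,
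\begin{equation}\label{eq:comp}
a(R\comp S)x\quad\text{iff}\quad R_a\leq S^x\quad\text{iff}\quad x(S^{-1}\comp R^{-1})a.
\end{equation}
In particular, $R_\Diamond\comp R_\Diamond$ is the converse of $R_\blacksquare\comp R_\blacksquare$.

\begin{lemma}\label{lem:comp}
If $R,S\subseteq A\times X$ are $I$-compatible, then $R\comp S$ is $I$-compatible, and
\[
I\comp S=S,\qquad R\comp I=R,\qquad [R\comp S]=[R][S],\qquad \dia{R\comp S}=\dia{S}\dia{R}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:comp} and \eqref{eq:mem}, column $x$ of $R\comp S$ is $\val{[R]S^x}$, and row $a$ is $\descr{\dia{S}R_a}$. These sets are Galois-stable. For $R=I$ the former is column $x$ of $S$, and for $S=I$ the latter is row $a$ of $R$, which gives the first two identities. For the other two, apply \eqref{eq:comp}, \eqref{eq:ops} and \eqref{eq:mem} in turn:
\begin{center}
\begin{tabular}{rl@{\qquad\quad}rl}
 & $a\in\val{[R\comp S]c}$ & & $x\in\descr{\dia{R\comp S}c}$\\
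iff & $R_a\leq S^x$ for all $x\in\descr{c}$ & iff & $R_a\leq S^x$ for all $a\in\val{c}$\\
iff & $R_a\leq[S]c$ & iff & $\dia{R}c\leq S^x$\\
iff & $a\in\val{[R][S]c}$, & iff & $x\in\descr{\dia{S}\dia{R}c}$.
\end{tabular}
\end{center}
\end{proof}

\subsection{Rows and columns of Kripke frames}

This subsection is needed for the embedding, but not for Theorem \ref{thm:main}. Let $\mathbb{X}=(W,E)$ be a Kripke frame, i.e.\ let $E\subseteq W\times W$. We write $E[w]$ for the set of successors of $w$, $\Delta$ for the identity relation on $W$, and $\circ$ for ordinary composition, read from left to right. The complex algebra $\mathbb{X}^+$ is $\mathcal{P}(W)$ with the operations
\[
\Box_EZ:=\{w\mid E[w]\subseteq Z\},\qquad \Diamond_EZ:=\{w\mid E[w]\cap Z\neq\varnothing\}.
\]
The {\em lifting} $\mathbb{F}_{\mathbb{X}}$ of $\mathbb{X}$ (cf.\ \cite[Section 3.3]{RC}) has two copies of $W$ as $A$ and $X$, with $I:=\Delta^c$, $R_\Box:=E^c$ and $R_\Diamond:=E^c$. Hence $R_\blacksquare=(E^{-1})^c$, and $\mathbb{X}$ can be recovered from $\mathbb{F}_{\mathbb{X}}$.

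\begin{proposition}\label{prop:lift}
The lifting $\mathbb{F}_{\mathbb{X}}$ is an enriched formal context, and $\mathbb{F}_{\mathbb{X}}^+\cong\mathbb{X}^+$. Moreover, $G^c\comp H^c=(G\circ H)^c$ for all $G,H\subseteq W\times W$, regarded as subsets of $A\times X$.
\end{proposition}

\begin{proof}
Both $(\cdot)^\uparrow$ and $(\cdot)^\downarrow$ are complementation. So the concepts are the pairs $(Z,Z^c)$ for $Z\subseteq W$, and every relation is $I$-compatible. Identifying $(Z,Z^c)$ with $Z$ identifies the lattice $\mathbb{P}^+$ with $\mathcal{P}(W)$, and gives $(G^c)_a=G[a]$ and $(H^c)^x=(H^{-1}[x])^c$. Then \eqref{eq:mem} and \eqref{eq:comp} become
\begin{gather*}
a\in\Box Z\ \text{ iff }\ E[a]\subseteq Z,\qquad\qquad
x\notin\Diamond Z\ \text{ iff }\ Z\cap E[x]=\varnothing,\\
a(G^c\comp H^c)x\ \text{ iff }\ G[a]\cap H^{-1}[x]=\varnothing.
\end{gather*}
These say that $\Box=\Box_E$, $\Diamond=\Diamond_E$ and $G^c\comp H^c=(G\circ H)^c$.
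\end{proof}

\section{Conceptual approximation spaces and their axioms}
\label{sec:main}

We now turn to the structures introduced in \cite[Section 4]{RC}. We first check that they extend Pawlak's {\em approximation spaces}, the Kripke frames whose relation is an equivalence, and then prove their modal characterization.

\begin{definition}
An enriched formal context is
\begin{center}
\begin{tabular}{rcl}
a {\em conceptual approximation space} & if & $R_\Box\comp R_\blacksquare\subseteq I$;\\
{\em reflexive} & if & $R_\Box\subseteq I$ and $R_\blacksquare\subseteq I$;\\
{\em symmetric} & if & $R_\Box=R_\blacksquare$;\\
{\em transitive} & if & $R_\Box\subseteq R_\Box\comp R_\Box$ and $R_\Diamond\subseteq R_\Diamond\comp R_\Diamond$.
\end{tabular}
\end{center}
Reversing the inclusions in `reflexive' and in `transitive' defines {\em sub-delta} and {\em dense}, respectively.
\end{definition}

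\begin{proposition}[cf.\ {\cite[Proposition 4.2]{RC}}]\label{prop:as}
A Kripke frame $\mathbb{X}$ is an approximation space iff $\mathbb{F}_{\mathbb{X}}$ is a reflexive, symmetric and transitive conceptual approximation space. The two structures have isomorphic complex algebras.
\end{proposition}

\begin{proof}
Recall that the second transitivity condition is the converse of $R_\blacksquare\subseteq R_\blacksquare\comp R_\blacksquare$. Taking complements and using Proposition \ref{prop:lift}, the four conditions on $\mathbb{F}_{\mathbb{X}}$ therefore become, in order,
\[
\Delta\subseteq E\circ E^{-1},\qquad \Delta\subseteq E,\qquad E=E^{-1},\qquad E\circ E\subseteq E.
\]
The last three say that $E$ is an equivalence relation, and the first follows from the second. The isomorphism is that of Proposition \ref{prop:lift}.
\end{proof}

The next proposition is the only correspondence argument in the paper.

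\begin{proposition}\label{prop:key}
For all $I$-compatible relations $R,S,T,U\subseteq A\times X$,
\[
\dia{T}[R]c\leq[U]\dia{S}c\ \text{ for every }c\in\mathbb{P}^+
\qquad\text{iff}\qquad
R\comp S\subseteq T\comp U.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:ops} and \eqref{eq:mem}, the condition on the left reads
\begin{center}
\begin{tabular}{rll}
 & $\forall c\ \big(\bigvee\{T_a\mid R_a\leq c\}\leq\bigwedge\{U^x\mid c\leq S^x\}\big)$ & \\[2pt]
iff & $\forall a\,\forall x\,\forall c\ (R_a\leq c\leq S^x\ \Rightarrow\ T_a\leq U^x)$ & definition of $\bigvee$ and $\bigwedge$\\[2pt]
iff & $\forall a\,\forall x\ (R_a\leq S^x\ \Rightarrow\ T_a\leq U^x)$ & take $c:=R_a$; $\leq$ is transitive\\[2pt]
iff & $R\comp S\subseteq T\comp U$. & \eqref{eq:comp}
\end{tabular}
\end{center}
\end{proof}

\begin{theorem}[{\cite[Proposition 4.3]{RC}}]\label{thm:main}
Let $\mathbb{F}=(\mathbb{P},R_\Box,R_\Diamond)$ be any enriched formal context. In each line of the following table, the sequent is valid on $\mathbb{F}$ iff the condition holds. (The last four columns belong to the proof.)
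\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{r|l|l||c|c|c|c}
 & \text{sequent} & \text{condition} & R & S & T & U\\ \hline
1 & \Box p\vdash\Diamond p & R_\Box\comp R_\blacksquare\subseteq I & R_\Box & R_\blacksquare & I & I\\
2 & \Box p\vdash p & R_\Box\subseteq I & R_\Box & I & I & I\\
3 & p\vdash\Diamond p & R_\blacksquare\subseteq I & I & R_\blacksquare & I & I\\
4 & \Box p\vdash\Box\Box p & R_\Box\subseteq R_\Box\comp R_\Box & R_\Box & I & I & R_\Box\comp R_\Box\\
5 & \Diamond\Diamond p\vdash\Diamond p & R_\Diamond\subseteq R_\Diamond\comp R_\Diamond & I & R_\blacksquare & R_\blacksquare\comp R_\blacksquare & I\\
6 & p\vdash\Box\Diamond p & R_\Diamond\subseteq R_\blacklozenge & I & R_\blacksquare & I & R_\Box\\
7 & \Diamond\Box p\vdash p & R_\blacklozenge\subseteq R_\Diamond & R_\Box & I & R_\blacksquare & I\\
8 & p\vdash\Box p & I\subseteq R_\Box & I & I & I & R_\Box\\
9 & \Diamond p\vdash p & I\subseteq R_\blacksquare & I & I & R_\blacksquare & I\\
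10 & \Box\Box p\vdash\Box p & R_\Box\comp R_\Box\subseteq R_\Box & R_\Box\comp R_\Box & I & I & R_\Box\\
11 & \Diamond p\vdash\Diamond\Diamond p & R_\Diamond\comp R_\Diamond\subseteq R_\Diamond & I & R_\blacksquare\comp R_\blacksquare & R_\blacksquare & I\\
12 & \Diamond p\vdash\Box p & I\subseteq R_\blacksquare\comp R_\Box & I & I & R_\blacksquare & R_\Box
\end{array}
\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:key} to the listed $R,S,T,U$. By Lemma \ref{lem:comp}, these relations are $I$-compatible, $[R_\Box\comp R_\Box]=\Box\Box$, and $\dia{R_\blacksquare\comp R_\blacksquare}=\Diamond\Diamond$. Since $[I]$ and $\dia{I}$ are the identity, the left-hand side of the proposition is the validity of the sequent. Since $I$ is a unit for composition, the right-hand side is the stated condition, after taking converses by \eqref{eq:comp} in lines 5, 6, 7 and 11.
\end{proof}

The operations $\Box$ and $\Diamond$ are monotone by \eqref{eq:mem}. Hence lines 2--5 show that $\mathbb{F}$ is reflexive and transitive iff $\Box$ is an interior operator and $\Diamond$ a closure operator. Lines 8--11 show that $\mathbb{F}$ is sub-delta and dense iff these roles are exchanged.

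\begin{remark}
The order of the factors in line 12 matters. On a lifting, $I\subseteq R_\blacksquare\comp R_\Box$ says that each point has at most one successor. The inclusion $I\subseteq R_\Box\comp R_\blacksquare$, which appears in the definition of conceptual co-approximation spaces in \cite[Definition 4.5]{RC}, says that each point has at most one predecessor. The former is the one that corresponds to $\Diamond p\vdash\Box p$, as correctly stated in \cite[Proposition 4.3]{RC}.
\end{remark}

\section{Conclusions}
\label{sec:concl}

\paragraph{Comparison with the algorithmic proof.}
In \cite{RC}, inequalities are tested on the generators $(a^{\uparrow\downarrow},a^\uparrow)$ and $(x^\downarrow,x^{\downarrow\uparrow})$. In our notation these are $I_a$ and $I^x$, the row and column concepts of the incidence relation alone. Reducing an axiom to them calls for the approximation rules and the adjoints of \cite[Lemma 2.8]{RC}. Returning from them to relations calls for identities such as $R^{(0)}[x^{\downarrow\uparrow}]=R^{(0)}[x]$ \cite[Lemma 2.6]{RC}. Both stages disappear when the rows and columns of every relation are admitted, because the axiom and its correspondent then speak about the same concepts from the start.

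\paragraph{Comparison with the theory of bonds.}
Theorem \ref{thm:main} could also be extracted from the equivalence between bonds and adjoint pairs of maps \cite{GW,Mori,Moshier,Tull}. Besides the content of Lemma \ref{lem:comp}, that route needs the adjunction between $\dia{R}$ and $[R]$, the fact that $R\mapsto[R]$ reflects the order, and a transposition along adjunctions for each axiom which mixes $\Box$ and $\Diamond$. The three equivalences in the proof of Proposition \ref{prop:key} replace all of these steps.

\paragraph{Further axioms.}
By Lemma \ref{lem:comp}, any string of boxes has the form $[R]$ and any string of diamonds has the form $\dia{R}$. So the same proof shows that $\Diamond^k\Box^l p\vdash\Box^m\Diamond^n p$ corresponds to $R_\Box^{\,l}\comp R_\blacksquare^{\,n}\subseteq R_\blacksquare^{\,k}\comp R_\Box^{\,m}$ for all $k,l,m,n\geq0$, where $R^0:=I$ and $R^{j+1}:=R\comp R^j$. This includes the axioms $\Diamond\Box p\vdash\Box p$ and $\Diamond p\vdash\Box\Diamond p$ of \cite[Section 6]{RC}. For Sahlqvist axioms of other shapes, and for canonicity, we refer to the general theory \cite{CP,MRP}.

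\begin{thebibliography}{99}

\bibitem{Catach}
L.~Catach. Normal multimodal logics. In {\em Proceedings of AAAI-88}, 1988.

\bibitem{MRP}
W.~Conradie, A.~De Domenico, K.~Manoorkar, A.~Palmigiano, M.~Panettiere, D.~Pinto Prieto, and A.~Tzimoulis. Modal reduction principles across relational semantics. arXiv:2202.00899.

\bibitem{RC}
W.~Conradie, S.~Frittella, K.~Manoorkar, S.~Nazari, A.~Palmigiano, A.~Tzimoulis, and N.~M. Wijnberg. Rough concepts. {\em Information Sciences}, 561, 2021. Cited in the version arXiv:1907.00359.

\bibitem{CP}
W.~Conradie and A.~Palmigiano. Algorithmic correspondence and canonicity for non-distributive logics. {\em Annals of Pure and Applied Logic}, 170, 2019.

\bibitem{GW}
B.~Ganter and R.~Wille. {\em Formal Concept Analysis: Mathematical Foundations}. Springer, 1999.

\bibitem{Hartonas}
C.~Hartonas. Distribution-free modal logics: Sahlqvist--Van Benthem correspondence. arXiv:2503.12523.

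\bibitem{LS}
E.~J. Lemmon, in collaboration with D.~Scott. {\em An Introduction to Modal Logic}. Blackwell, 1977.

\bibitem{Mori}
H.~Mori. Chu correspondences. {\em Hokkaido Mathematical Journal}, 37, 2008.

\bibitem{Moshier}
M.~A. Moshier. A relational category of Birkhoff polarities. arXiv:2408.09080.

\bibitem{Pawlak}
Z.~Pawlak. Rough sets. {\em International Journal of Computer and Information Sciences}, 11, 1982.

\bibitem{Sahlqvist}
H.~Sahlqvist. Completeness and correspondence in the first and second order semantics for modal logic. In {\em Proceedings of the Third Scandinavian Logic Symposium}. North-Holland, 1975.

\bibitem{Tsinadze}
L.~Tsinadze. Lattice-theoretic bonds: functional normalization and image factorization. arXiv:2612.45282.

\bibitem{Tull}
S.~Tull. Monoidal categories for formal concept analysis. arXiv:2012.08268.

\end{thebibliography}

\end{document}
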